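# Directed minimum cut and arborescence packing from random flow paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Long, Saranurak and Wang used directed expander hierarchies to obtain two almost-linear-time algorithms. One approximates the rooted minimum cut within a factor $O(\log^5 n)$. The other packs arborescences with congestion $n^{o(1)}$, assuming a directed expander routing subroutine. We prove both theorems by elementary reductions to maximum flow. For the cut theorem, the algorithm is one loop, the analysis is one union bound, and the ratio is $2\lceil\log_2 n\rceil$. For the packing theorem, we combine the same flow subroutine with Wilson's random forest algorithm. This removes the routing assumption and lowers the congestion to $O(\log^5 n)$.

## 1. Introduction

Let $G=(V,E)$ be a directed multigraph with $n\ge2$ vertices, $m$ edges, positive integer capacities $c(e)$, and a root $s$. As usual, $m$ and the capacities are polynomially bounded in $n$.

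A *rooted cut* is a partition $(V\setminus U,U)$ with $\emptyset\ne U\subseteq V\setminus\{s\}$. Its value is the total capacity of the edges entering $U$, and $\lambda$ denotes the minimum value. An *arborescence* is a spanning tree directed away from $s$. By Edmonds' theorem [Edm73], $\lambda$ is also the maximum number of arborescences that fit within the capacities. We will not need that theorem.

**Theorem 1 (cut).** A randomized algorithm finds, with high probability, a rooted cut of value at most $2\lceil\log_2 n\rceil\lambda$ in $m^{1+o(1)}$ time.

**Theorem 2 (packing).** Given an integer $k\ge1$, a Las Vegas algorithm finds either

- a rooted cut of value less than $k$, or
- $k$ arborescences that together use each edge $e$ at most $O(\log^5 n)\,c(e)$ times.

With high probability it takes $m^{1+o(1)}$ time on unweighted graphs. For general capacities it takes $m^{1+o(1)}+\tilde O(kn)$ time, where the second term accounts for listing the $k$ trees.

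Every arborescence crosses every rooted cut, so the second outcome certifies $\lambda=\Omega(k/\log^5 n)$. These theorems imply Theorems 1.1 and 1.2 of [JLSW25].

### Previous work

*Cuts.* Gabow [Gab95] computed $\lambda$ in $\tilde O(m\lambda)$ time on unweighted graphs. Cen et al. [CLN+21] reduced the weighted problem to maximum flows, which now gives time $m^{1+o(1)}\min\{\sqrt n,n/m^{1/3}\}$. The following almost-linear-time algorithms are known.

- Jiang, Long, Saranurak and Wang [JLSW25] obtain ratio $O(\log^5 n)$ from a hierarchy of directed expander decompositions.
- Quanrud [Qua25] and Mosenzon [Mos25] independently obtain ratio $1+\varepsilon$. Quanrud's proof guesses the value and volume of the cut, adds preconditioning edges, and samples terminals. It then runs a divide-and-conquer procedure justified by an uncrossing lemma and a size bound.
- Fleischmann, Li, Saranurak and Wang [FLSW26] solve the problem exactly. They use Edmonds' theorem, an exchange network compressed by heavy-light decomposition, flow rounding, Tarjan's algorithm for two disjoint arborescences, and the 1-respecting cut algorithm of [CLN+21].

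*Packings.* Exact packing takes $\tilde O(m\operatorname{poly}(k))$ time [BHKP08]; see [Zho26] for the minimum-cost version. To our knowledge, the only almost-linear-time result for all $k$ is that of [JLSW25], with congestion $n^{o(1)}$. Its proof uses the expander hierarchy and a directed expander routing theorem, which the arXiv version assumes without proof.

### What is new

The ratio in Theorem 1 is weaker than those of [Qua25, Mos25, FLSW26]. The contribution is its proof (Section 3), which needs no expander decomposition, guessing, preconditioning, uncrossing, recursion or packing theorem.

Theorem 2 is new as a statement too: it is unconditional, and its congestion is polylogarithmic. Its proof (Section 4) replaces expander decomposition and expander routing by Wilson's algorithm and Chernoff bounds.

Like all the almost-linear-time algorithms above, ours use single-pair maximum flow as a black box.

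Several ingredients are classical. Merging components by local computations goes back to Borůvka [Bor26] and appears in Gabow's algorithm [Gab95]. Following one fixed minimum cut through random merges is Karger's idea [Kar93]. Choosing a random flow path is randomized rounding [RT87]. Section 4 also borrows random marking from parallel tree contraction [MR85], and the idea of random hitting sets [HW87].

## 2. The flow subroutine

**From now on, all edges are reversed.** Arborescences point towards $s$. A rooted cut is a nonempty set $U\subseteq V\setminus\{s\}$, and its value $\delta(U)$ is the capacity of the edges *leaving* $U$.

If some vertices cannot reach $s$, they form a cut of value $0$, which settles both theorems. So assume $\lambda\ge1$. Let $\operatorname{vol}(C)$ be the number of edges with tail in $C$.

An integral maximum flow and a minimum cut, in a network with $m'$ edges and integer capacities at most $\operatorname{poly}(n)$, can be computed deterministically in $(m')^{1+o(1)}\operatorname{polylog} n$ time [CKL+22, BCK+23]. We use this only in the following way.

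**Escape$(r,C)$**, for $r\in C\subseteq V\setminus\{s\}$. Keep only the edges with tail in $C$, treat $V\setminus C$ as one target vertex, and compute a maximum flow $f$ from $r$ to it. This network has $\operatorname{vol}(C)$ edges. Let $F$ be the flow value. Max-flow min-cut and flow decomposition give:

- a rooted cut $U$ with $r\in U\subseteq C$ and $\delta(U)=F$;
- $F$ simple *escape paths* from $r$ to $V\setminus C$. They use only edges with tail in $C$, and at most $c(e)$ of them contain any edge $e$.

To sample the end of a uniformly random escape path, choose an edge $e$ leaving $C$ with probability $f(e)/F$ and take its head. This is all that Section 3 needs to compute.

In Section 4 we list $k\le F$ of the paths, in time $\tilde O(\operatorname{vol}(C)+k|C|)$. For unit capacities this is ordinary flow decomposition. For general capacities, first make $f$ acyclic in near-linear time [ST83].

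## 3. Proof of Theorem 1

Maintain a partition of $V$ into *clusters*, each with a *centre*. Initially each vertex is its own cluster and centre.

> While there is more than one cluster:
>
> 1. Among the clusters not containing $s$, let $C$ have the fewest vertices. Let $r$ be its centre.
> 2. Run Escape$(r,C)$ and record its cut.
> 3. Pick a uniformly random escape path. Merge $C$ into the cluster containing the end of that path. That cluster keeps its centre.
>
> Return the best recorded cut.

Put $\ell=\lceil\log_2 n\rceil$. Two facts hold in every run.

**(i) Each vertex lies in the chosen cluster $C$ at most $\ell$ times.** Each time, its cluster either at least doubles in size or joins the cluster of $s$, which is never chosen.

**(ii) Each vertex can reach its centre using edges of picked paths.** This holds initially. After a merge, a vertex of $C$ can reach $r$, then the end of the new path, and then the centre of that end's cluster.

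Fix a minimum rooted cut $U^*$. The final centre is $s$, so by (ii), *some picked path contains an edge leaving $U^*$.*

Call an iteration *large* if its flow value exceeds $2\ell\lambda$. Condition on the history before a large iteration. The picked path contains a given edge $e$ with probability at most $c(e)/(2\ell\lambda)$ if the tail of $e$ is in $C$, and with probability $0$ otherwise. Summing over iterations and using (i),

$$
\Pr[\text{some large iteration picks a path with an edge leaving }U^*]
\le\sum_{e\text{ leaving }U^*}\ell\cdot\frac{c(e)}{2\ell\lambda}=\frac12 .
$$

So with probability at least $1/2$, some iteration is not large. That iteration records a cut of value at most $2\ell\lambda$.

By (i), the flow networks have at most $m\ell$ edges in total, and the bookkeeping takes $\tilde O(m)$ time. Taking the best of $O(\log n)$ independent runs proves Theorem 1. ∎

## 4. Proof of Theorem 2

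The paths picked in Section 3 contain an arborescence, and they contain each edge $e$ with probability at most $\ell c(e)/\lambda$. Thus $k\le\lambda$ independent runs would give a good packing, but would be too slow. We instead compute one family of escape paths and sample all $k$ arborescences from it.

If a single vertex is a rooted cut of value less than $k$, return it. Otherwise $k(n-1)\le m$ in the unweighted case. It therefore suffices to prove the time bound $m^{1+o(1)}+\tilde O(kn)$.

We use the standard Chernoff–Hoeffding bounds. If $Y$ is a sum of $N$ independent $0/1$ variables and $\mathbb EY=\mu\le\mu'$, then

$$
\Pr[Y\le\mu-\varepsilon N]\le e^{-2\varepsilon^2N},\qquad
\Pr[Y\le\mu/2]\le e^{-\mu/8},\qquad
\Pr[Y\ge2\mu']\le e^{-\mu'/3}.
$$

### 4.1 Fans and random forests

A *fan* at $u$ is a list of $k$ escape paths from one call Escape$(u,C)$. A *step* from $u$ draws a uniformly random path of its fan and jumps to the end of that path. Interior vertices of the path do not count as visited.

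In a *state*, each vertex is either *active*, in which case it has a fan, or a *sink*. The vertex $s$ is always a sink, and $R$ denotes the set of other sinks.

- The *walk* from $v$ takes steps until it is at a sink. Let $h(v,X)$ be the probability that it stops in the set $X$, and write $h(v,r)=h(v,\{r\})$.
- An *excursion* from a vertex with a fan takes one step and then continues as a walk. For an active vertex, this is just its walk.
- For active $u$, let $\operatorname{ret}(u)$ be the probability that an excursion from $u$ returns to $u$.

A state is *good* if $\operatorname{ret}(u)\le1/2$ for every active $u$. In a good state, the walk from an active $u$ visits $u$ an expected $1/(1-\operatorname{ret}(u))\le2$ times. In particular, all walks stop almost surely.

**Lemma 3.** In a good state, we can sample a *forest* in expected time $O(n)$. Here a forest is a choice of one fan path for each active vertex, such that following the chosen paths from any vertex leads to a sink. Moreover:

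- (a) a vertex $v$ is led to the sink $r$ with probability $h(v,r)$;
- (b) each fan path is chosen with probability at most $2/k$.

*Proof.* Use Wilson's algorithm. Start with the forest consisting of the sinks, and process the active vertices in any order. From each, take steps until the forest is reached, and add the loop erasure of this trajectory to the forest.

Wilson's cycle-popping theorem ([Wil96]; see also [LP16, §4.1]) applies to any finite Markov chain. It says that, if the successive draws at each vertex are fixed in advance, then neither the output nor the number of draws used at each vertex depends on the processing order.

To study an active vertex $v$, we may therefore assume it is processed first. Then (a) is immediate. The number of draws at $v$ equals the number of visits to $v$ by this first walk, so its mean is at most $2$. This gives the time bound. It also gives (b), since each fresh draw is a given path with probability $1/k$. ∎

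Our goal is a good state with $R=\emptyset$ in which each edge lies in few fans.

### 4.2 The algorithm

Let $L=K\lceil\log_2(m+n)\rceil=O(\log n)$, where $K$ is a sufficiently large integer constant. Set

$$
p=\frac1{200L},\qquad \varepsilon=p^4,\qquad T=\frac{4L}{p}.
$$

Initially every vertex is a sink. Perform $T$ rounds of the following.

> 1. **Estimate.** Sample $L/\varepsilon^2$ independent forests. Let $\hat h(v,X)$ be the fraction in which $v$ is led to a sink in $X$.
>
> 2. **Escape.** Mark each vertex of $R$ independently with probability $p$, and let $M$ be the marked set. For each $r\in M$, run Escape$(r,C_r)$ with
> $$C_r=\{v:\hat h(v,r)\ge\varepsilon\}.$$
> If its value is less than $k$, return its cut. Otherwise give $r$ a fan of $k$ of its escape paths.
>
> 3. **Select.** Let $S$ consist of those $r\in M$ for which the average of $\hat h(v,M)$, over the $k$ ends $v$ of the fan of $r$, is at most $4p$. If $S=\emptyset$, end the round.
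>
> 4. **Block popular vertices.** Let $W$ be the set of active vertices. Repeat $L$ times, or until $W=\emptyset$:
>    - Turn each vertex of $W$ into a sink independently with probability $\pi=\min\{1,\,|S|/(2L|W|)\}$.
>    - Run one independent excursion from each $r\in S$. Keep in $W$ only the active vertices visited by at least $4L$ of these excursions.
>
> 5. **Activate** the vertices of $S$. Discard the fans of all remaining sinks.

The calls in Step 2 are valid because $\hat h(r,r)=1$ and $\hat h(s,r)=0$.

Steps 2 and 3 make a newly active vertex unlikely to return to itself. Step 4 protects the vertices that are already active. Without it, walks from a vertex $u$ could spread over many sinks whose new fans all lead back to $u$.

### 4.3 Analysis

For the analysis, stop the run if a round ends in a state that is not good. Then every executed round starts in a good state. We repeatedly use the fact that **turning active vertices into sinks only truncates walks**. It cannot increase the probability of visiting a vertex, of returning to a vertex, or of stopping at an existing sink.

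Let $q(r,u)$ be the probability that an excursion from $r\in S$ visits the active vertex $u$. Let $Z(v)$ be the sum of $\hat h(v,M)$ over all executed rounds. Call a probability *negligible* if it is at most $\operatorname{poly}(m,n,L)\,2^{-L}$, for a polynomial independent of $K$.

**Lemma 4.** Except with negligible probability, the following hold throughout the run.

- (A) At the start of each round, $h(v,X)\le\hat h(v,X)+\varepsilon$ for every $v$, whenever $X$ is a single sink or that round's set $M$.
- (B) After Step 4, every active $u$ satisfies $\sum_{r\in S}q(r,u)\le8L$.
- (C) $Z(v)\le8L$ for every $v$.

*Proof.* (A) The set $M$ is independent of the round's forests. By Lemma 3(a) and Hoeffding's bound, each inequality fails with probability at most $e^{-2L}$.

(B) Consider one repetition in Step 4. We may generate an excursion before the new sinks are chosen, and truncate it afterwards. The $j$-th distinct vertex of $W$ on it remains both active and visited with probability $(1-\pi)^j$. So the expected number of pairs (excursion, active vertex of $W$ that it visits) is at most

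$$
|S|\sum_{j\ge1}(1-\pi)^j=|S|\left(\frac1\pi-1\right)\le2L|W|. \tag{1}
$$

A vertex that stays in $W$ accounts for at least $4L$ pairs. Hence the expected size of $W$ at least halves in each repetition, and $W$ ends nonempty with probability at most $n2^{-L}$.

Now suppose an active $u\in W$ has $\sum_r q(r,u)>8L$ when the excursions are run. By Chernoff's bound, it is dropped from $W$ with probability at most $e^{-L}$. So, except with negligible probability, every vertex that remains active was dropped at a time when its sum was at most $8L$. Later sinks cannot increase that sum.

(C) Given the past and the current forests, $\hat h(v,M)$ lies in $[0,1]$ and has mean at most $p$. Since $2^x\le1+x$ on $[0,1]$, we get $\mathbb E\,2^{Z(v)}\le(1+p)^T\le e^{4L}$. Markov's inequality gives $\Pr[Z(v)>8L]\le e^{4L}2^{-8L}\le e^{-L}$. ∎

**Lemma 5.** If (A), (B) and (C) hold, then every round ends in a good state.

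*Proof.* Only Step 5 can increase a return probability. Let $h$, $q$, $\operatorname{ret}$ and "old excursion" refer to the state just before Step 5.

Let $r\in S$. Every end $v$ of its fan lies outside $C_r$, so $\hat h(v,r)<\varepsilon$. By (A), the test in Step 3, and truncation,

$$
\begin{aligned}
\Pr[\text{an old excursion from }r\text{ stops at }r]&\le2\varepsilon,\\
\Pr[\text{an old excursion from }r\text{ stops in }S]&\le4p+\varepsilon\le5p.
\end{aligned}\tag{2}
$$

After Step 5, an excursion is a concatenation of old excursions, with a new piece starting whenever a piece stops in $S$. So by (2), each newly active vertex has return probability at most $5p$.

Now let $u$ be already active. Suppose its new excursion returns to $u$, but not during the first piece. Then the first piece stops at some $r\in S$, and the second piece either visits $u$ or stops in $S$. Thus $\operatorname{ret}(u)$ increases by at most

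$$
\sum_{r\in S}h(u,r)\bigl(q(r,u)+5p\bigr). \tag{3}
$$

An old excursion from $r$ visits $u$ and then stops at $r$ with probability $q(r,u)h(u,r)$. By (2), this product is at most $2\varepsilon$. By (B), at most $8L/p$ vertices $r\in S$ have $q(r,u)>p$. Treating these separately from the others gives

$$
\sum_{r\in S}h(u,r)q(r,u)\le p\,h(u,S)+\frac{16L\varepsilon}{p}.
$$

Also $h(u,S)\le\hat h(u,M)+\varepsilon$, by (A) and truncation. So (3) is at most $6p\,\hat h(u,M)+17L\varepsilon/p$.

Sum over the rounds since $u$ was last activated. By (C), at all times

$$
\operatorname{ret}(u)\le5p+6p\cdot8L+T\cdot\frac{17L\varepsilon}{p}
=5p+48pL+68(pL)^2<\frac12. \qquad∎
$$

**Lemma 6.** The probability that the run completes all $T$ rounds with $R\ne\emptyset$ is at most $ne^{-L}$.

*Proof.* Regard $R$ as empty in rounds that are not executed. If a round returns a cut, regard it as selecting $S=R$ and leaving $R$ empty.

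Fix the state and the forests of a round, and let $r\in R$. The result of Escape$(r,C_r)$ does not depend on the marks. If its value is less than $k$, then $r\in S$ whenever $r$ is marked. Otherwise, each end $v$ of its fan satisfies

$$
\mathbb E[\hat h(v,M)\mid r\in M]\le\hat h(v,r)+p\le2p .
$$

By Markov's inequality, a marked $r$ then passes the test in Step 3 with probability at least $1/2$. In both cases $\Pr[r\in S]\ge p/2$.

Given $S$, Step 4 creates at most $L\cdot|S|/(2L)=|S|/2$ sinks in expectation, and Step 5 removes $|S|$ sinks. So each round multiplies $\mathbb E|R|$ by at most $1-p/4$. After $T$ rounds, $\mathbb E|R|\le ne^{-L}$. ∎

### 4.4 Completing the proof

By Lemmas 4–6, except with negligible probability, the run either returns a cut of value less than $k$, or ends in a good state with $R=\emptyset$ and with (C) true. Consider the second case.

**The packing.** In one round, a vertex $v$ lies in at most $\hat h(v,M)/\varepsilon$ of the sets $C_r$ with $r\in M$. Over the whole run, therefore,

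$$
v\text{ lies in at most }Z(v)/\varepsilon\text{ of the sets }C_r. \tag{4}
$$

Put $\gamma=8L/\varepsilon=O(\log^5 n)$. Applying (4) and (C) to the tail of an edge $e$ shows that $e$ lies on at most $\gamma c(e)$ fan paths.

Sample $k$ independent forests. Since $s$ is the only sink, every vertex can reach $s$ in the union of the paths of each forest. A graph search extracts an arborescence from each union.

By Lemma 3(b), each of these arborescences contains $e$ with probability at most $2\gamma c(e)/k$. By Chernoff's bound, except with negligible probability, every edge $e$ lies in at most $4\gamma c(e)$ of them.

**Running time.** We first bound the expected time of the run as stopped in Section 4.3.

- *Steps 1 and 3.* Step 1 takes $\tilde O(n)$ expected time per round, storing only the nonzero values $\hat h(v,r)$. Step 3 takes $\tilde O(kn)$.
- *Step 2 and the final sampling.* We have $\mathbb EZ(v)\le pT=4L$. By (4), the sets $C_r$ have expected total volume $O(\gamma m)$ and expected total size $O(\gamma n)$. So the flows take $m^{1+o(1)}$ expected time. A path in the fan of $r$ has at most $|C_r|$ edges. Hence listing the fans and extracting the $k$ arborescences take $\tilde O(m+kn)$ expected time.
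- *Step 4.* In the first repetition, $W$ starts as the set of all active vertices. By (1), the excursions make at most $2Ln$ first visits to active vertices in expectation. The state is good, so counting repeat visits at most doubles this. In later repetitions the excursions are no longer in expectation. Thus Step 4 takes $\tilde O(n)$ expected time per round.

There are $T=O(\log^2 n)$ rounds, so the expected total is at most some $\tau=m^{1+o(1)}+\tilde O(kn)$.

The actual algorithm need not test whether a state is good. It restarts if its time exceeds $10\tau$, if $R\neq\emptyset$ after $T$ rounds, or if some edge $e$ lies in more than $4\gamma c(e)$ of the arborescences. Any output is then correct. By Markov's inequality and the bounds above, an attempt fails with probability at most $1/10$ plus a negligible term, which is less than $1/2$ for large $K$. So $O(\log n)$ attempts suffice with high probability. This proves Theorem 2. ∎
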